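\documentclass[11pt,oneside,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage[bottom=3cm,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{con}{Conventions}

\def\bydef{\coloneqq}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\dd}{\lvert\boldsymbol{d}\rvert}

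\title[Etesse's complexes on complete intersections]{A short derivation of Etesse's complexes for symmetric differentials on complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etesse computed the cohomology of the bundles \(S^{m}\Omega_{X}(m-n)\), \(n\geq 2\), on a smooth complete intersection \(X\subset\P^{N}\) by means of two explicit complexes of polynomials. We give a short proof of both descriptions. The first complex is the complex of global sections of a fibrewise de Rham resolution. The second one, previously written down in codimension \(1\) and \(2\), is obtained in every codimension as the cokernel of a single endomorphism of a Koszul complex. We then recover Etesse's locally free resolutions, and give a direct proof of his theorem on the algebra \(\bigoplus_{m}H^{0}(X,S^{m}\Omega_{X}(m))\).
\end{abstract}

\maketitle
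\tableofcontents

\section*{Introduction.}

The purpose of this note is to give a simple proof of the main result of \cite{Ete}, which expresses the cohomology of negatively twisted symmetric powers of the cotangent bundle of a smooth complete intersection in terms of its equations.

Let us first recall some earlier work. The subject began with vanishing theorems: those of Sakai \cite{Sak} and Br\"uckmann--Rackwitz \cite{BR} for complete intersections, and that of Schneider \cite{Sch} for subvarieties of small codimension. A version for weighted hypersurfaces was recently obtained in \cite{Xu}. For a complete intersection \(X\subset\P^{N}\) of codimension \(c\), Brotbek \cite[Theorem A]{Bro} realized the group \(H^{N-2c}(X,S^{m}\Omega_{X}(a))\), for \(m\geq c\) and \(a<m-1\), as an explicit subspace of a top cohomology group on \(\P^{N}\). Etesse \cite[Section 3]{Ete} then described all the cohomology groups in this range, in two ways. His first complex exists in any codimension. His second complex is written for \(c\leq 2\), and has the advantage that the equations of \(X\) enter only through its arrows.

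The proofs in \cite{Ete}, which are the only ones we know, go as follows. One resolves the structure sheaf of \(\P(TX)\), pushes the resolution forward with Bott's theorem, takes top cohomology, and converts the outcome into polynomials by duality and a rescaling of monomials. For the second complex, one must also construct a rank \(2\) bundle on a flag variety, compute the direct images of this bundle and of its tensor square, and identify the arrows in local charts. In codimension \(2\), this last computation is left to the reader.

The proof below needs none of these steps. Here is the content of the note.
\newline

In Section \ref{sect: first}, we treat the first complex. Let \(X=\{P_{1}=\dotsb=P_{c}=0\}\subset\P^{N}\) be a smooth complete intersection of multi-degree \(\boldsymbol{d}=(d_{1},\dotsc,d_{c})\), and set
\[
S\bydef\C[y_{0},\dotsc,y_{N},x_{0},\dotsc,x_{N}],
\qquad
q\bydef\sum_{j=0}^{N}x_{j}y_{j},
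\qquad
D_{i}\bydef\frac{1}{d_{i}}\sum_{j=0}^{N}\frac{\partial P_{i}}{\partial x_{j}}\frac{\partial}{\partial y_{j}},
\]
the \(P_{i}\) being polynomials in \(x\). Let \(K\) be the Koszul complex of the operators \(D_{1},\dotsc,D_{c}\) acting on \(S/(P_{1},\dotsc,P_{c},q)\). It is bi-graded (see Section \ref{subs: notation}).

\begin{thmA}[{\cite[Sections 3.1 and 3.2]{Ete}}]
For all \(m\geq 0\), \(n\geq 2\) and \(i\in\Z\),
\[
H^{i}\big(X,S^{m}\Omega_{X}(m-n)\big)^{\vee}\simeq H^{N-c-i}\big(K_{m,\,n+\dd-N-1}\big).
\]
\end{thmA}

Like Brotbek and Etesse, we rely on the Euler and normal sequences. The difference is that we apply Serre duality at the outset, on \(X\) itself. The complex \(K\) then consists of the global sections of an acyclic resolution of \(S^{m}TX\), suitably twisted, and no identification of arrows is required.

In Section \ref{sect: second}, we treat the second complex, which is where the main simplification occurs. Let \(C\) be the Koszul complex of the \(2c\) commuting operators \(P_{1},\dotsc,P_{c},D_{1},\dotsc,D_{c}\) acting on \(S\), and let \(e_{1},\dotsc,e_{c},f_{1},\dotsc,f_{c}\) be the corresponding exterior variables. Multiplication by \(q\) does not commute with the differential of \(C\), but \(q+\nu\) does, where \(\nu\) is the derivation sending \(e_{i}\) to \(f_{i}\) and \(f_{i}\) to \(0\). Set \(L\bydef\Coker(q+\nu)\).

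\begin{thmB}[{\cite[Sections 3.3 and 3.4]{Ete} for \(c\leq 2\)}]
For all \(m\geq 0\), \(n\geq 2\) and \(i\in\Z\),
\[
H^{i}\big(X,S^{m}\Omega_{X}(m-n)\big)^{\vee}\simeq H^{N-i}\big(L_{m,\,n-N-1}\big).
\]
The terms of \(L\) are direct sums of shifted modules \(S/(q^{k})\), with one summand for each Jordan block of \(\nu\), of size \(k\).
\end{thmB}

For \(c=1\) and \(c=2\) we write \(L\) out and find the complexes of \cite{Ete}, apart from the misprints noted in Remark \ref{rem: misprints}. To our knowledge, the construction of \(L\) as a cokernel is new.

In Section \ref{sect: applications}, we first obtain the resolutions of \cite[Section 2]{Ete} by transposition. We then give a short proof, independent of the two complexes, of the following application from \cite{Ete}.

\begin{thmC}[{\cite[Section 4.2]{Ete}}]
Suppose that \(c<\frac{N}{2}\), that \(d_{1}=\dotsb=d_{k}=2\), and that \(d_{i}>2\) for \(i>k\). Then there is a natural isomorphism of graded algebras
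\[
\bigoplus_{m\geq 0}H^{0}\big(X,S^{m}\Omega_{X}(m)\big)\simeq\C[P_{1},\dotsc,P_{k}].
\]
\end{thmC}

This algebra was first studied by Bogomolov--De Oliveira \cite{BDO}, and De Oliveira--Langdon \cite{DOL} proved the statement in a smaller range of codimension. The other applications given in \cite{Ete} are not discussed here.

\begin{con}
We work over \(\C\), with \(1\leq c\leq N\). Smoothness of \(X\) is meant scheme-theoretically: the Jacobian matrix of \(P_{1},\dotsc,P_{c}\) has rank \(c\) along \(X\). We write \((P)\) for the ideal \((P_{1},\dotsc,P_{c})\), and set \(d_{I}\bydef\sum_{i\in I}d_{i}\) and \(\dd\bydef d_{1}+\dotsb+d_{c}\). Symmetric powers of negative order are zero. Besides the Euler and normal sequences, the proofs of Theorems A and B use Serre duality, the formula \(\omega_{X}\simeq\O_{X}(\dd-N-1)\), the exactness of the Koszul resolution of a regular sequence, and the cohomology of line bundles on \(\P^{N}\); see \cite{Har}. No result of \cite{Ete} is used.
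\end{con}

\section{The first complex.}
\label{sect: first}

\subsection{Notation.}
\label{subs: notation}
Let \(S_{m,t}\) be the space of polynomials of degree \(m\) in \(y\) and \(t\) in \(x\). The \(D_{i}\), denoted \(\alpha^{*}(P_{i})\) in \cite{Ete}, are pairwise commuting \(\C[x]\)-linear derivations of \(S\). Euler's identity reads
\begin{equation}
\label{eq: Euler identity}
D_{i}(q)=P_{i}.
\end{equation}
In particular, the \(D_{i}\) act on \(S/(P,q)\). Let \(\Lambda(f)\) be the exterior algebra on symbols \(f_{1},\dotsc,f_{c}\), where \(f_{i}\) is given the bi-degree \((1,1-d_{i})\). Define
\[
K\bydef\frac{S}{(P,q)}\otimes\Lambda(f),
\qquad
\partial(A\omega)\bydef\sum_{i=1}^{c}D_{i}(A)\,f_{i}\omega
\qquad(\omega\in\Lambda(f)).
\]
The cohomological degree is the exterior degree. The differential preserves the bi-degree, and the part of bi-degree \((m,t)\) is the complex with terms
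\[
K^{p}_{m,t}=\bigoplus_{\lvert I\rvert=p}\Big(\frac{S}{(P,q)}\Big)_{m-p,\;t+d_{I}-p}\,f_{I}.
\]

\subsection{A resolution of the symmetric powers of the tangent bundle.}
Set \(Q\bydef T\P^{N}(-1)_{\vert X}\). The Euler sequence presents \(Q\) as the quotient of \(\C[y]_{1}\otimes\O_{X}\) by the line sub-bundle \(\O_{X}(-1)\), embedded by \(q\). Taking symmetric powers and twisting, we get the exact sequences
\begin{equation}
\label{eq: Euler}
0\longrightarrow\C[y]_{r-1}\otimes\O_{X}(s-1)\xrightarrow{\ q\ }\C[y]_{r}\otimes\O_{X}(s)\longrightarrow S^{r}Q(s)\longrightarrow 0.
\end{equation}
By \eqref{eq: Euler identity}, the \(D_{i}\) descend to the quotients \(S^{r}Q(s)\). On \(Q\) itself they are given by the Jacobian matrix, up to the factors \(1/d_{i}\), so the normal sequence is
\begin{equation}
\label{eq: normal}
0\longrightarrow TX(-1)\longrightarrow Q\xrightarrow{(D_{1},\dotsc,D_{c})}\bigoplus_{i=1}^{c}\O_{X}(d_{i}-1)\longrightarrow 0.
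\end{equation}
Let \(\K_{m,t}\) be the complex of vector bundles on \(X\) with terms
\[
\K^{p}_{m,t}\bydef\bigoplus_{\lvert I\rvert=p}S^{m-p}Q(t+d_{I}-p)\,f_{I}
\]
and differential \(\sum_{i}D_{i}f_{i}\), as above.

\begin{lemma}
\label{lemma: Poincare}
For all \(m\geq 0\) and \(t\in\Z\), the complex \(\K_{m,t}\) is a right resolution of \(S^{m}TX(t-m)\).
\end{lemma}
\begin{proof}
The bundle \(S^{m}TX(t-m)\) is a sub-bundle of \(\K^{0}_{m,t}=S^{m}Q(t)\), and the statement is local. Trivialize \(\O_{X}(1)\) on a small open set \(U\). By \eqref{eq: normal}, we may choose a frame \(u_{1},\dotsc,u_{N-c},v_{1},\dotsc,v_{c}\) of \(Q\) such that the \(u_{j}\) span \(TX(-1)\), and such that \((D_{i}v_{j})\) is the identity matrix. Then \(\bigoplus_{r}S^{r}Q=\O_{U}[u,v]\) and \(D_{i}=\partial/\partial v_{i}\). If we write \(f_{i}=\diff v_{i}\), then \(\bigoplus_{m}\K_{m,t}\) becomes the polynomial de Rham complex in the variables \(v\), with coefficients in \(\O_{U}[u]\). In characteristic zero, its cohomology is \(\O_{U}[u]\), placed in degree \(0\).
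\end{proof}

\subsection{Computation of the cohomology.}

\begin{lemma}
\label{lemma: acyclic}
If \(s>\dd-N\), then \(S^{r}Q(s)\) has no higher cohomology, and its space of global sections is \(\big(S/(P,q)\big)_{r,s}\).
\end{lemma}
\begin{proof}
For \(a\geq\dd-N\), the Koszul resolution of \(\O_{X}(a)\) on \(\P^{N}\) is made of line bundles of degree at least \(-N\), and these have no higher cohomology. Hence \(\O_{X}(a)\) has no higher cohomology, and the resolution stays exact on global sections, so that \(H^{0}(\O_{X}(a))=(\C[x]/(P))_{a}\). Apply this with \(a=s-1\) and \(a=s\) in \eqref{eq: Euler}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Set \(t\bydef n+\dd-N-1\). Serre duality gives
\[
H^{i}\big(X,S^{m}\Omega_{X}(m-n)\big)^{\vee}\simeq H^{N-c-i}\big(X,S^{m}TX(t-m)\big).
\]
Since \(n\geq 2\) and \(d_{I}\geq\lvert I\rvert\), all the twists occurring in \(\K_{m,t}\) are greater than \(\dd-N\). By Lemmas \ref{lemma: Poincare} and \ref{lemma: acyclic}, \(\K_{m,t}\) is an acyclic resolution of \(S^{m}TX(t-m)\), whose complex of global sections is \(K_{m,t}\).
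\end{proof}

\begin{remark}
The bound \(n\geq 2\) cannot be lowered. For \(c=1\) and \(N\geq 4\), the group \(H^{1}(X,\Omega_{X})\) is non-zero, whereas \(K^{N-2}=0\).
\end{remark}

\section{The second complex.}
\label{sect: second}

\subsection{Construction.}
Let \(\Lambda(e,f)\) be the exterior algebra on \(e_{1},\dotsc,e_{c},f_{1},\dotsc,f_{c}\), where \(e_{i}\) is given the bi-degree \((0,-d_{i})\). The operators \(P_{i}\) and \(D_{j}\) commute pairwise, so we may form their Koszul complex
\[
C\bydef S\otimes\Lambda(e,f),
\qquad
\partial(A\omega)\bydef\sum_{i=1}^{c}\big(P_{i}A\,e_{i}\omega+D_{i}(A)\,f_{i}\omega\big).
\]
Let \(\nu\) be the even derivation of \(\Lambda(e,f)\) such that \(\nu(e_{i})=f_{i}\) and \(\nu(f_{i})=0\), extended \(S\)-linearly to \(C\). It is nilpotent, it preserves the exterior degree, and it has bi-degree \((1,1)\), as does \(q\). By \eqref{eq: Euler identity} and the Leibniz rule,
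\[
\partial q-q\partial=\sum_{i=1}^{c}P_{i}f_{i}=\nu\partial-\partial\nu.
\]
Therefore \(q+\nu\) commutes with \(\partial\), and
\[
L\bydef C/(q+\nu)C
\]
is a bi-graded complex. To find its terms, choose a homogeneous Jordan basis for \(\nu\) on \(\Lambda(e,f)\). A block \(\omega,\nu\omega,\dotsc,\nu^{k-1}\omega\) of size \(k\) contributes to \(L\) the summand
\begin{equation}
\label{eq: block}
\frac{S[\nu]}{(\nu^{k},\,q+\nu)}\,\omega=\frac{S}{(q^{k})}\,\omega.
\end{equation}

\subsection{Comparison with the first complex.}

\begin{proposition}
\label{prop: comparison}
There is a \(\C[x]\)-linear map of complexes \(L\to K\) which induces isomorphisms
\[
H^{p+c}(L_{m,t})\simeq H^{p}(K_{m,\,t+\dd})
\qquad\text{for all } p,m,t.
\]
\end{proposition}
\begin{proof}
Let \(\overline{C}\bydef S/(P)\otimes\Lambda(f)\), with differential \(\sum_{i}D_{i}f_{i}\). Define \(\pi\colon C\to\overline{C}\) by
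\[
\pi(A\,f_{I}\,e_{1}\dotsb e_{c})\bydef(A\bmod (P))\,f_{I},
\]
and by zero on the monomials in which some \(e_{i}\) is missing. This map commutes with the differentials, lowers the exterior degree by \(c\), and raises the bi-degree by \((0,\dd)\). It is a quasi-isomorphism. Indeed, filter both sides by the degree in the \(f_{i}\). On the graded pieces of this finite filtration, \(\pi\) is a direct sum of copies of the augmentation of the Koszul resolution of \(S/(P)\).

Since \(\nu\) lowers the degree in the \(e_{i}\), we have \(\pi\nu=0\). We thus get a commutative diagram of complexes
\[
\xymatrix{
0\ar[r]&C\ar[r]^-{q+\nu}\ar[d]^{\pi}&C\ar[r]\ar[d]^{\pi}&L\ar[r]\ar[d]&0\\
0\ar[r]&\overline{C}\ar[r]^-{q}&\overline{C}\ar[r]&K\ar[r]&0.
}
\]
The first row is exact because, \(\nu\) being nilpotent, the determinant of \(q+\nu\) is a power of \(q\). The second row is exact because \(P_{1},\dotsc,P_{c},q\) is a regular sequence. Indeed, the zero set of these \(c+1\) forms in \(\C^{2N+2}\) has dimension \(2N+1-c\) over \(\{x\neq 0\}\), and dimension \(N+1\leq 2N+1-c\) over \(\{x=0\}\). The five lemma concludes the proof.
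\end{proof}

\begin{proof}[Proof of Theorem B]
Combine Theorem A with Proposition \ref{prop: comparison}, for \(p=N-c-i\) and \(t=n-N-1\). The description of the terms is \eqref{eq: block}.
\end{proof}

It remains to see that \(L\) is the complex of \cite{Ete} when \(c\leq 2\). We set \(B_{i}\bydef P_{i}-qD_{i}\), which is the operator \(\beta^{*}(P_{i})\) of \cite{Ete}, and we denote shifts by \(M[a,b]_{m,t}\bydef M_{m+a,t+b}\). The only rule needed is that \(\nu\omega=-q\omega\) in \(L\).

\subsection{The case of hypersurfaces.}
\label{subs: hypersurfaces}
For \(c=1\), the Jordan blocks are generated by \(1\), \(e_{1}\) and \(f_{1}e_{1}\), and have sizes \(1\), \(2\) and \(1\). Since \(f_{1}=-qe_{1}\) in \(L\), we have \(\partial A=B_{1}(A)e_{1}\) and \(\partial(Ae_{1})=D_{1}(A)f_{1}e_{1}\). Hence \(L\) is the complex of \cite[Section 3.3]{Ete}:
\[
\frac{S}{(q)}\xrightarrow{\ B_{1}\ }\frac{S}{(q^{2})}[0,d_{1}]\xrightarrow{\ D_{1}\ }\frac{S}{(q)}[-1,2d_{1}-1].
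\]

\subsection{The case of codimension \texorpdfstring{\(2\)}{2}.}
\label{subs: codim 2}
For \(c=2\), set
\[
w\bydef e_{2}e_{1},\qquad z\bydef e_{1}f_{2}+e_{2}f_{1},\qquad w_{1}\bydef f_{2}w,\qquad w_{2}\bydef-f_{1}w.
\]
The generators of the Jordan blocks, and the corresponding summands of \(L\), are as follows.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|l}
p&\text{generators}&L^{p}\\ \hline
0&1&\frac{S}{(q)}\\
1&e_{1},\ e_{2}&\bigoplus_{i}\frac{S}{(q^{2})}[0,d_{i}]\\
2&f_{1}e_{1},\ f_{2}e_{2},\ w,\ z&\bigoplus_{i}\frac{S}{(q)}[-1,2d_{i}-1]\oplus\frac{S}{(q^{3})}[0,\dd]\oplus\frac{S}{(q)}[-1,\dd-1]\\
3&w_{1},\ w_{2}&\bigoplus_{i}\frac{S}{(q^{2})}[-1,2\dd-d_{i}-1]\\
4&f_{1}f_{2}w&\frac{S}{(q)}[-2,2\dd-2]
\end{array}
\]
The rule \(\nu\omega=-q\omega\), applied to \(e_{i}\), \(w\) and \(w_{i}\), gives the following relations in \(L\):
\begin{gather*}
f_{i}=-qe_{i},\qquad f_{2}e_{1}=-\tfrac12(z+qw),\qquad f_{1}e_{2}=-\tfrac12(z-qw),\\
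f_{1}f_{2}e_{2}=-qw_{1},\qquad f_{2}f_{1}e_{1}=-qw_{2}.
\end{gather*}
Substituting them in the definition of \(\partial\), we find
\begin{align*}
\partial A&=(B_{1}A)\,e_{1}+(B_{2}A)\,e_{2},\\
\partial(A_{1}e_{1}+A_{2}e_{2})&=(D_{1}A_{1})\,f_{1}e_{1}+(D_{2}A_{2})\,f_{2}e_{2}\\
&\quad+\tfrac12\big((B_{2}+P_{2})A_{1}-(B_{1}+P_{1})A_{2}\big)\,w\\
&\quad-\tfrac12(D_{2}A_{1}+D_{1}A_{2})\,z,\\
\partial(A_{1}f_{1}e_{1}+A_{2}f_{2}e_{2}+A_{3}w+A_{4}z)&=(B_{1}A_{2}+D_{2}A_{3}+B_{2}A_{4})\,w_{1}\\
&\quad+(B_{2}A_{1}-D_{1}A_{3}+B_{1}A_{4})\,w_{2},\\
\partial(A_{1}w_{1}+A_{2}w_{2})&=(D_{1}A_{1}+D_{2}A_{2})\,f_{1}f_{2}w.
\end{align*}
These are the four arrows of \cite[Section 3.4]{Ete}.

\begin{remark}
\label{rem: misprints}
In the arXiv version of \cite{Ete}, the term \(B_{1}A_{4}\) of the arrow \(g_{32}\) is printed with a minus sign. This is a misprint. With that sign, the composite of the last two arrows would send \(A_{4}\) to \(2(P_{2}D_{1}-P_{1}D_{2})A_{4}\) modulo \(q\). Moreover, the transposed arrow \(f_{24}\) in \cite[Section 2.4]{Ete} has the sign found here. The shifts of \(S/(q^{3})\) and of the two summands of \(L^{3}\) should also be read as in the table, since they are forced by the degrees of the arrows.
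\end{remark}

\section{Applications.}
\label{sect: applications}

Throughout this section, we set
\[
\delta\bydef\sum_{j=0}^{N}x_{j}\frac{\partial}{\partial y_{j}},
\qquad
P_{i}'\bydef\sum_{j=0}^{N}\frac{\partial P_{i}}{\partial x_{j}}\,y_{j}.
\]

\subsection{First application: locally free resolutions.}
Identify \(\C[y]_{r}\) with its dual through the pairing \(\langle F,G\rangle\bydef F(\partial/\partial y)\,G\). The operators \(y_{j}\) and \(\partial/\partial y_{j}\) are then transposes of one another. Consequently, the transposes of \(q\), \(D_{i}\) and \(B_{i}\) are respectively
\begin{equation}
\label{eq: transposes}
\delta,\qquad\tfrac{1}{d_{i}}P_{i}',\qquad P_{i}-\tfrac{1}{d_{i}}P_{i}'\,\delta.
\end{equation}
Let \(\L_{m,t}\) be the complex of sheaves on \(\P^{N}\) associated with the complex of graded \(\C[x]\)-modules \(L_{m,t+\bullet}\). By \eqref{eq: block}, its terms are direct sums of cokernels of maps
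\[
q^{k}\colon\C[y]_{r-k}\otimes\O_{\P^{N}}(-s-k)\longrightarrow\C[y]_{r}\otimes\O_{\P^{N}}(-s).
\]
Such a map is injective on every fibre. Its cokernel is therefore a vector bundle, whose dual is the kernel \(\Ker\delta^{k}_{r,s}\) of \(\delta^{k}\) on \(\C[y]_{r}\otimes\O_{\P^{N}}(s)\).

\begin{theorem}
Let \(m\geq 0\) and \(n\in\Z\). The sheaf \(S^{m}\Omega_{X}(m+n)\) is resolved
\begin{enumerate}
\item on \(X\), by the dual of \(\K_{m,-n}\), which is the Koszul complex of the multiplications by the \(\frac{1}{d_{i}}P_{i}'\) on the bundles \((\Ker\delta_{r,s})_{\vert X}\);
\item on \(\P^{N}\), by the dual of \(\L_{m,-n}\), whose terms are direct sums of bundles \(\Ker\delta^{k}_{r,s}\).
\end{enumerate}
\end{theorem}
\begin{proof}
The first item is the dual of Lemma \ref{lemma: Poincare}. For the second, note that \(\K_{m,t}\) is the complex of sheaves associated with \(K_{m,t+\bullet}\). By Proposition \ref{prop: comparison} and Lemma \ref{lemma: Poincare}, the only cohomology sheaf of \(\L_{m,-n}\) is the vector bundle \(E\bydef S^{m}TX(\dd-n-m)\) on \(X\), placed in degree \(c\). The \(j\)th cohomology sheaf of the dual complex is thus \(\mathcal{E}xt^{j+c}_{\P^{N}}(E,\O_{\P^{N}})\). As \(X\) is a complete intersection, this sheaf is zero for \(j\neq 0\), and equal to \(E^{\vee}(\dd)=S^{m}\Omega_{X}(m+n)\) for \(j=0\) (see \cite[Section III.7]{Har}).
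\end{proof}

The first resolution is that of \cite[Section 2.2]{Ete}. For \(c\leq 2\), transposing the formulas of Sections \ref{subs: hypersurfaces} and \ref{subs: codim 2} by means of \eqref{eq: transposes} shows that the second is that of \cite[Sections 2.3 and 2.4]{Ete}.

\subsection{Second application: the algebra generated by the quadrics.}
Let \(J\subset S\) be the ideal generated by the \(P_{i}\) and the \(P_{i}'\). It is stable under \(\delta\), since \(\delta(P_{i})=0\) and \(\delta(P_{i}')=d_{i}P_{i}\). The following proposition replaces the diagram chase on the flag variety in \cite{Ete}. The description of twisted symmetric differentials by polynomials goes back to \cite[Section 1.2]{BDO}, and the dimension count is a standard one for jet schemes of complete intersections (see \cite{Mus}).

\begin{proposition}
\label{prop: sections}
If \(c<\frac{N}{2}\), there is an isomorphism of bi-graded algebras
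\[
\bigoplus_{m\geq 0,\ n\in\Z}H^{0}\big(X,S^{m}\Omega_{X}(m+n)\big)\simeq\Ker\big(\delta\colon S/J\to S/J\big).
\]
\end{proposition}
\begin{proof}
Let \(\widehat{X}\subset\C^{N+1}\setminus\{0\}\) be the cone over \(X\), and let \(Z\bydef\Spec S/J\). The open subscheme \(Z^{\circ}\bydef Z\cap\{x\neq 0\}\) is the total space of the tangent bundle of \(\widehat{X}\), so it is smooth of dimension \(2N+2-2c\). Its complement has dimension at most \(N+1\), and \(N+1\leq\dim Z^{\circ}-2\) by hypothesis. As \(Z\) is cut out by \(2c\) equations, it is a complete intersection, smooth outside a subset of codimension at least \(2\). Hence \(Z\) is normal by Serre's criterion, and regular functions on \(Z^{\circ}\) extend uniquely to \(Z\). In other words, \(\O(Z^{\circ})=S/J\).

The fibre of \(TX(-1)\) at \([x]\) is \(T_{x}\widehat{X}/\C x\). A section of \(S^{m}\Omega_{X}(m+n)\) is therefore the same thing as a regular function on \(Z^{\circ}\) which has bi-degree \((m,n)\) and is invariant under the translations \(y\mapsto y+\lambda x\). This invariance means that the function is killed by \(\delta\).
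\end{proof}

The last step of the following proof, in which the quadrics serve as local coordinates, is taken from \cite[Section 4.2]{Ete}.

\begin{proof}[Proof of Theorem C]
Since all the \(d_{i}\) are at least \(2\), we have \(J_{m,0}=0\), and \(J_{m-1,1}\) is spanned by the multiples of \(P_{1}',\dotsc,P_{k}'\) by elements of \(\C[y]_{m-2}\). For a quadric, \(P_{i}'=\delta(P_{i}(y))\). Writing \(\diff y_{j}\) for \(x_{j}\), Proposition \ref{prop: sections} thus identifies \(H^{0}(X,S^{m}\Omega_{X}(m))\), compatibly with products, with the space of \(F\in\C[y]_{m}\) such that
\[
\diff F=\sum_{i=1}^{k}A_{i}\,\diff\big(P_{i}(y)\big)\qquad\text{for some }A_{i}\in\C[y]_{m-2}.
\]
By the chain rule, every homogeneous polynomial in \(P_{1}(y),\dotsc,P_{k}(y)\) has this property.

Conversely, let \(F\) be such a polynomial, and fix a point of \(\widehat{X}\). The functions \(z_{i}\bydef P_{i}(y)\), \(1\leq i\leq k\), are part of a system of holomorphic coordinates centred at this point. The condition on \(\diff F\) says that, locally, \(F=G(z_{1},\dotsc,z_{k})\) for a convergent power series \(G\). Applying \(\sum_{j}y_{j}\,\partial/\partial y_{j}\) gives
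\[
mG=2\sum_{i=1}^{k}z_{i}\frac{\partial G}{\partial z_{i}}.
\]
Hence \(G\) is a homogeneous polynomial of degree \(m/2\), and is zero if \(m\) is odd. The polynomial identity \(F=G(P_{1}(y),\dotsc,P_{k}(y))\) holds on an open set, hence everywhere.
\end{proof}

\end{document}
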